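\documentclass[10pt,aps,prd,eqsecnum,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\mk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Complete Criteria for Stability in the General Two-Higgs Doublet Model\\
and in Its Extension by a $\mathbb Z_2$-Odd Doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single Lagrange multiplier decides whether the general
two-Higgs doublet potential is bounded from below. The criterion includes the
marginal case, where the standard one was recently found to be wrong. We then
add a third doublet, odd under a $\mathbb Z_2$ symmetry, and keep all 25
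quartic couplings. We give a finite procedure, necessary and sufficient for
every value of the couplings, that decides whether the quartic potential is
positive or non-negative. It covers every three-doublet model with a nontrivial
Higgs-family symmetry group other than $\mathbb Z_3$, and also the general
two-doublet model with a complex singlet or with a triplet.
\end{abstract}

\maketitle

\section{Complete criteria for stability}
\label{two}

We start from the equation for the stationary points of $J_4(\bk)$ on the unit
sphere,
\begin{equation}
\label{stat}
(E-u)\bk=-\bet,\qquad |\bk|=1,
\end{equation}
in the notation of Ref.~\cite{MMNN} for the two-Higgs doublet model (THDM). The
bilinears $K_\mu=\sum_{i,j=1}^2\sigma^\mu_{ij}\varphi_i^\dagger\varphi_j$, with
$\sigma^0=1$, fill the cone $L=\{K_0\geq|\mathbf K|\}$. With
$\bk=\mathbf K/K_0$, the potential is $V=K_0J_2(\bk)+K_0^2J_4(\bk)$, where
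\begin{equation}
J_2(\bk)=\xi_0+\bxi^T\bk,\qquad
J_4(\bk)=\eta_{00}+2\bet^T\bk+\bk^TE\bk,\qquad |\bk|\leq1 .
\end{equation}
It is called stable if it is bounded from below.

Giraldo and Burbano~\cite{GB} showed that the value of $J_4$ at the solutions
of~\eqref{stat} increases with $u$, and used this to extract sufficient
conditions from a set of up to ten multipliers. When the minimum of $J_4$ is
zero, they refer to the criterion of Ref.~\cite{MMNN}, which
Tooby-Smith~\cite{TS} has since shown to be false in the marginal case. The
corrected condition, given in Ref.~\cite{TS} and in Eq.~(4.9) of the revised
version of Ref.~\cite{MMNN}, asks for $J_4\geq0$ and for a constant $C$ such
that $J_2^2\leq CJ_4$ at all $\bk$ with $J_2<0$. Reference~\cite{TS} leaves
open whether the quantifiers over $C$ and $\bk$ can be reduced. In this section
we remove them. The extension to three doublets, which is our main result, is
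in Sect.~\ref{three}.

Take $E=\diag(\mu_1,\mu_2,\mu_3)$ with $\mu_1\leq\mu_2\leq\mu_3$, and define
\begin{equation}
\label{pf}
p_a(u)=-\frac{\eta_a}{\mu_a-u},\qquad f(u)=u+\eta_{00}+\bet^T\bp(u),\qquad
f'(u)=1-|\bp(u)|^2,
\end{equation}
where $p_a\equiv0$ if $\eta_a=0$. Wherever $\bp=\bp(u)$ is finite, it solves
$(E-u)\bp=-\bet$ and is orthogonal to $\ker(E-u)$. Expanding the right-hand
side verifies the identity
\begin{equation}
\label{id}
J_4(\bk)=f(u)+(\bk-\bp)^T(E-u)(\bk-\bp)-u\,(1-|\bk|^2).
\end{equation}
In the same way, if $\bk$ solves~\eqref{stat} and $|\bk'|=1$, then
\begin{equation}
\label{id2}
J_4(\bk')-J_4(\bk)=(\bk'-\bk)^T(E-u)(\bk'-\bk).
\end{equation}
These identities contain the ordering of Ref.~\cite{GB}. They are known in
numerical analysis, as is the description of the global minimum that follows
from them~\cite{Gander,MS}. Put
\begin{equation}
\label{u1}
u_1=\sup\{u<\mu_1:\ f'(u)>0\},\qquad u_*=\min(0,u_1).
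\end{equation}
Below $\mu_1$ the function $f'$ is non-increasing, and $f'(-\infty)=1$. Hence
either $u_1<\mu_1$ and $f'(u_1)=0$, or $u_1=\mu_1$, $\bp(u_1)$ is finite and
$f'(u_1)\geq0$. By~\eqref{id}, the global minima of $J_4$ on the sphere are
\begin{equation}
\label{glob}
\bp(u_1)+\by,\qquad \by\in\ker(E-u_1),\quad |\by|^2=f'(u_1).
\end{equation}
For $u=u_*$ the last two terms of~\eqref{id} are non-negative in the whole
ball. They both vanish at the points~\eqref{glob} if $u_1\leq0$, and at
$\bp(0)$ if $u_1>0$. We call any one of these points $\bk_*$. The minimum of
$J_4$ in the ball is then $J_4(\bk_*)=f(u_*)$.

For the rest of this section $f$, $f'$ and $\bp$ are evaluated at $u_*$, and
$\bxi_\perp$ is the orthogonal projection of $\bxi$ on $\ker(E-u_*)$. The
potential is stable if $f>0$ and unstable if $f<0$, so let $f=0$.

Suppose that $V$ is stable. Then $J_2\geq0$ at the zeros of $J_4$. We use the
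zero $\bk_*$ if $\bxi_\perp=0$, and the zero
$\bp-\sqrt{f'}\,\bxi_\perp/|\bxi_\perp|$ otherwise, and obtain
\begin{equation}
\label{nec}
J_2(\bp)\geq|\bxi_\perp|\sqrt{f'} .
\end{equation}
Moreover, we cannot have $J_2(\bp)=0$ together with $\bxi_\perp\neq0$. In that
case~\eqref{nec} gives $|\bp|=1$, and on the unit vectors
$\bk_t=\sqrt{1-t^2}\,\bp-t\,\bxi_\perp/|\bxi_\perp|$ we find
\begin{equation}
J_4(\bk_t)=\bigl(1-\sqrt{1-t^2}\bigr)^2\,\bp^T(E-u_*)\bp=O(t^4),\qquad
J_2(\bk_t)=-t|\bxi_\perp|+O(t^2).
\end{equation}
With $K_0=t^{-2}$ this gives $V=-|\bxi_\perp|/t+O(1)$, which is unbounded as
$t\to0^+$.

Conversely, suppose that~\eqref{nec} holds, and that $J_2(\bp)>0$ or
$\bxi_\perp=0$. Write a point of the ball as $\bk=\bp+\bx+\by$, with $\by$ in
$\ker(E-u_*)$ and $\bx$ orthogonal to this kernel. By~\eqref{id},
$J_4\geq\delta|\bx|^2$ for a constant $\delta>0$. Also
\begin{equation}
J_2(\bk)\geq J_2(\bp)-|\bxi||\bx|-|\bxi_\perp||\by|,\qquad
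|\by|^2\leq1-|\bp+\bx|^2\leq f'+2|\bx| .
\end{equation}
If $\bxi_\perp=0$, then $J_2\geq-C|\bx|$ with $C=|\bxi|$. Otherwise
$R=J_2(\bp)/|\bxi_\perp|$ is positive and $R^2\geq f'$. Thus
$|\by|\leq R+|\bx|/R$, and $J_2\geq-C|\bx|$ with $C=|\bxi|+|\bxi_\perp|/R$. In
both cases
\begin{equation}
V\geq-CK_0|\bx|+\delta K_0^2|\bx|^2\geq-\frac{C^2}{4\delta}.
\end{equation}
We have proved the following.

\medskip\noindent\textbf{Criterion 1.} \emph{The general THDM potential is
bounded from below if and only if, at $u=u_*$,}
\begin{equation}
\label{crit1}
f>0,\qquad\text{or}\qquad
f=0,\quad J_2(\bp)\geq|\bxi_\perp|\sqrt{f'}\quad\text{and}\quad
\bigl[\,J_2(\bp)>0\ \text{ or }\ \bxi_\perp=0\,\bigr].
\end{equation}

In particular, the potentials that are bounded along every ray and are
nevertheless unstable are exactly those with $f=f'=J_2(\bp)=0$ and
$\bxi_\perp\neq0$.

\section{Criteria for stability with a third doublet}
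\label{three}

We add a doublet $\varphi_3$ and define
\begin{equation}
s=\varphi_3^\dagger\varphi_3,\qquad z_i=\varphi_3^\dagger\varphi_i\quad(i=1,2),
\qquad Y_\mu=2z^\dagger\sigma^\mu z-sK_\mu .
\end{equation}
Every complex quadratic form in $z_1,z_2$ is a product of two linear forms.
The most general quartic potential invariant under $\varphi_3\to-\varphi_3$ is
therefore
\begin{equation}
\label{V4}
V_4=Q(K)+2s\,a^TK+\lambda s^2+2\,b^TY+4\re\bigl[(\alpha^Tz)(\beta^Tz)\bigr],
\end{equation}
where $a,b\in\mathbb R^4$, $\alpha,\beta\in\mathbb C^2$, and
\begin{equation}
\label{Lam}
Q(K)=K^T\Lambda K,\qquad
\Lambda=\begin{pmatrix}\eta_{00}&\bet^T\\ \bet&E\end{pmatrix}
\end{equation}
is the quartic part of the general THDM. There are $10+4+1+4+6=25$ real
couplings. We write $V_4>0$ if $V_4$ is positive for all nonzero fields. This
is stability in the strong sense, and it bounds the potential for any quadratic
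terms, including those that break the symmetry softly. The condition $V_4\geq0$
is necessary for stability. We will decide both.

Exact conditions for three-Higgs doublet models (3HDM) are known for the
symmetry groups $U(1)\times U(1)$~\cite{FI} and $U(1)\times\mathbb Z_2$ (due to
Faro, see Ref.~\cite{BRS}). An exact finite procedure was recently found for
the $\mathbb Z_2\times\mathbb Z_2$ model, which has 15
couplings~\cite{AA1,AA2}. Explicit conditions, tested numerically, have been
proposed for $\Delta(54)$~\cite{JL} and $A_4$~\cite{LM}. All these potentials
are special cases of~\eqref{V4}. The general methods of Refs.~\cite{MN,IKM}
apply in principle, but they lead to polynomial systems or resultants in many
variables. The procedure below needs only roots of explicit polynomials in one
variable.

\subsection{The two lowest multipliers}

Let $M$ be any real symmetric $4\times4$ matrix, with blocks named as
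in~\eqref{Lam}. From now on $n=(1,\bk)$ with $|\bk|=1$, and
$J_M(\bk)=n^TMn$. Equations~\eqref{pf}--\eqref{glob} apply to $J_M$. We need
all its local minima on the sphere. Mart\'inez~\cite{Martinez} showed that at
most one of them is not global. We repeat the short argument in the form that
we use.

Let $\bk$ be a local minimum with multiplier $u$, and let $\mathbf e_1$ be the
first unit eigenvector of $E$. If $u\leq\mu_1$, then $\bk$ is a global minimum
by~\eqref{id2}. Let $u>\mu_1$. The form $E-u$ is non-negative on the tangent
plane at $\bk$, so $\mathbf e_1$ is not tangent. Hence $k_1\neq0$ and
$\eta_1\neq0$. If we had $u\geq\mu_2$, a small rotation of $\bk$ in the $(1,2)$
plane would lower $J_M$, by~\eqref{id2}. Thus $\mu_1<u<\mu_2$, $\bk=\bp(u)$ and
$f'(u)=0$. With respect to the form $E-u$, the vector $(E-u)^{-1}\bk$ is
orthogonal to the tangent plane and has square $-f''(u)/2$. Since $E-u$ is not
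positive semidefinite, it follows that $f''(u)\geq0$. As $f'$ is strictly
concave on $(\mu_1,\mu_2)$, $u$ is its lowest zero in that interval. We call
this zero $u_2$.

We define a set of at most two points,
\begin{equation}
\label{T}
T(M)=\begin{cases}
\{\bp(u_1),\ \bp(u_2)\}&\text{if $\mu_1<\mu_2$ and $\eta_1\neq0$},\\[2pt]
\{\bp(u_1)\pm\sqrt{f'(u_1)}\,\mathbf e_1\}&\text{otherwise},
\end{cases}
\end{equation}
omitting $\bp(u_2)$ if $u_2$ does not exist. The set~\eqref{glob} is a point, a
pair of points, a circle or the whole sphere, and each of its components meets
$T(M)$. A set $\{J_M\leq\ell\}$ on the sphere is compact and semialgebraic, so
it has finitely many components, and each of them contains a local minimum.
We conclude that
\begin{equation}
\label{comp}
\text{every connected component of $\{J_M\leq\ell\}$ contains a point of $T(M)$.}
\end{equation}
The use of the non-global minimum to handle additional constraints is a known
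idea in optimization~\cite{BM}.

\subsection{Seven test vectors}
\label{seven}

We first omit the last term of~\eqref{V4}, so that $V_4$ is invariant under
rephasing of $\varphi_3$. Let $g=\diag(1,-1,-1,-1)$, and let $\mk xy=x^Tgy$ be
the Minkowski product on the space of bilinears~\cite{MMNN,Ivanov}. The
Hermitian matrix
$X=\sum_{\mu,i,j}b_\mu\sigma^\mu_{ij}\,\varphi_j\varphi_i^\dagger$ satisfies
\begin{equation}
\tr X=b^TK,\qquad \det X=\tfrac14\mk bb\mk KK,\qquad
b^TY=\varphi_3^\dagger(2X-\tr X)\varphi_3 .
\end{equation}
The eigenvalues of $2X-\tr X$ are therefore $\pm\sqrt{P(K)}$, with
\begin{equation}
P(K)=(b^TK)^2-\mk bb\mk KK .
\end{equation}
At fixed $K$ and $s$, the minimum of $V_4$ is
\begin{equation}
\label{W}
Q(K)+2s\bigl[a^TK-\sqrt{P(K)}\bigr]+\lambda s^2 .
\end{equation}
For $\lambda>0$, its minimum over $s\geq0$ is
\begin{equation}
\label{w}
w(K)=Q(K)-\frac1\lambda\Bigl[\max\bigl(0,\sqrt{P(K)}-a^TK\bigr)\Bigr]^2 .
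\end{equation}
So $V_4>0$ if and only if $\lambda>0$ and $w>0$ on $L\setminus\{0\}$. For
$\lambda>0$, $V_4\geq0$ if and only if $w\geq0$ on $L$. If $\lambda<0$, the
potential is unstable. If $\lambda=0$, then $V_4\geq0$ means that $Q\geq0$ and
$a^TK\geq\sqrt P$ on $L$. The first condition is $f(u_*)\geq0$, and the second
is $w\geq0$ for the couplings $\Lambda=0$, $\lambda=1$. We may thus assume
$\lambda>0$.

Since $P$ is even in $b$, we choose the sign of $b$ so that $b_0\geq0$. Put
$d=gb$ if $b\neq0$, and $d=(1,0,0,0)$ if $b=0$. Direct substitution shows that
$P$ is invariant under translations along $d$. Hence $P(d)=0$, and
\begin{equation}
\label{param}
K=n+\rho\,d\quad\Longrightarrow\quad \sqrt{P(K)}=|b^Tn| .
\end{equation}
These coordinates remove the square root from~\eqref{w}. Define
\begin{equation}
\label{mats}
\Lambda_\pm=\Lambda-\frac{(a\pm b)(a\pm b)^T}{\lambda},\qquad
h=\Lambda d-\frac{a^Td}{\lambda}\,(a-b),\qquad
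\gamma=Q(d)-\frac{(a^Td)^2}{\lambda},\qquad
\Lambda_c=\Lambda_--\frac{hh^T}{\gamma},
\end{equation}
the last one for $\gamma\neq0$. For $K=n+\rho d$ put
\begin{equation}
\label{F}
\tau=b^Tn-a^TK,\qquad
F(\bk,\rho)=Q(K)-\frac{\tau^2}{\lambda}
=n^T\Lambda_-n+2\rho\,h^Tn+\gamma\rho^2 .
\end{equation}
If $K\in L$ and $\tau\geq0$, then $w(K)\leq F$, with equality when
$b^Tn\geq0$. If $\gamma>0$, the minimum of $F$ over $\rho$ is at
$\rho(\bk)=-h^Tn/\gamma$, and it equals $J_{\Lambda_c}(\bk)$.

We now build the set $I$ of test vectors. Take
\begin{enumerate}[(a)]
\item the vector $(1,\bk_*)$ obtained from $\Lambda$ in Sect.~\ref{two};
\item the vectors $(1,\bk)$ with $\bk\in T(\Lambda_+)\cup T(\Lambda_-)$;
\item if $\gamma>0$, the vectors $(1,\bk)+\rho(\bk)d$ with
$\bk\in T(\Lambda_c)$; if $\gamma\leq0$, the vector $d$.
\end{enumerate}
Discard those that are not in $L\setminus\{0\}$. At most seven vectors remain.

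We treat the two problems together. Call a number \emph{bad} if it is $\leq0$
when we test $V_4>0$, and if it is $<0$ when we test $V_4\geq0$. Call a vector
$K\in L\setminus\{0\}$ bad if $w(K)$ is bad. Given a bad vector, we look for
one in $I$. If $Q$ takes a bad value on $L\setminus\{0\}$, the vector (a) is
bad, because $w\leq Q$. So assume that $Q$ takes no bad value there. Then
$\sqrt P-a^TK>0$ at every bad vector.

Suppose first that a null vector $n=(1,\bk)$ is bad, with $w(n)=\ell$.
By~\eqref{param}, for one of the two signs,
\begin{equation}
\label{nullbad}
J_{\Lambda_\pm}(\bk)\ \text{is bad}\qquad\text{and}\qquad(a\pm b)^Tn<0,
\end{equation}
with $J_{\Lambda_\pm}(\bk)=\ell$. Conversely, \eqref{nullbad} implies
$w(n)\leq J_{\Lambda_\pm}(\bk)$, so that $n$ is bad. Now $(a\pm b)^Tn$ cannot
vanish where $J_{\Lambda_\pm}$ is bad, since $J_{\Lambda_\pm}$ would equal
$Q(n)$ there. Hence~\eqref{nullbad} holds on the whole component of
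$\{J_{\Lambda_\pm}\leq\ell\}$ that contains $\bk$. By~\eqref{comp}, one of the
vectors (b) is bad.

Suppose next that no null vector is bad. Call a pair $(\bk,\rho)$
\emph{admissible} if $\rho>0$, $\tau>0$ and $K=n+\rho d$ is interior to $L$. We
claim that
\begin{equation}
\label{adm}
\text{on a connected set where $F$ is bad, either all pairs are admissible or none is.}
\end{equation}
Admissibility is an open condition, so we must show that it is closed where $F$
is bad. At a limit of admissible pairs we have $\rho\geq0$, $\tau\geq0$,
$K\in L$ and $K_0=1+\rho d_0\geq1$. Then $w(K)\leq F$, so $K$ is bad. It is
therefore not null, which means that it is interior and $\rho>0$. Finally,
$\tau=0$ would make $Q(K)=F$ bad. This proves~\eqref{adm}.

Let $K$ be a bad interior vector. Since $-d\notin L$, the ray $K-\rho d$ leaves
$L$ at some $\rho>0$. If it does so at the origin, then $d$ is bad and
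$w(d)=\gamma$, so $d\in I$. Otherwise we rescale $K$ so that the exit point is
$n=(1,\bk)$. The derivative of $\mk{K-\rho d}{K-\rho d}$ at the exit point
cannot be positive, and for $b\neq0$ it equals $-2b^Tn$. So $b^Tn\geq0$, the
pair $(\bk,\rho)$ is admissible, and $\ell=F(\bk,\rho)=w(K)$ is bad.

If $\gamma>0$, move $\rho$ to $\rho(\bk)$. Then move $\bk$, keeping
$\rho=\rho(\bk)$, within its component of $\{J_{\Lambda_c}\leq\ell\}$ to a
point of $T(\Lambda_c)$. We have $F\leq\ell$ throughout. By~\eqref{adm} the
final pair is admissible, and so one of the vectors (c) is bad.

If $\gamma\leq0$, then $F$ is concave in $\rho$, and $F\leq\ell$ on a half-line
that starts at the given $\rho$. By~\eqref{adm} this half-line consists of
admissible pairs, so it runs to $\rho=+\infty$. Dividing $K$ and $\tau$ by
$\rho$, we get $d\in L$ and $a^Td\leq0$, and hence $w(d)=\gamma$. Thus $d\in I$
is bad, unless $\gamma=0$ and we are testing $V_4\geq0$. In that remaining case
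$F$ is affine in $\rho$. We must have $h^Tn<0$, since otherwise $F\leq\ell$
also on the half-line to $-\infty$. As $L$ is self-dual, we arrive at
\begin{equation}
\label{exc}
\gamma=0,\qquad d\in L,\qquad a^Td\leq0,\qquad h\notin L .
\end{equation}
Conversely, if~\eqref{exc} holds, choose $n$ with $h^Tn<0$ and let
$\rho\to+\infty$. Then $K\in L$ and $F\to-\infty$. If $a^Td<0$, eventually
$\tau>0$ and $w\leq F$. If $a^Td=0$, then $\tau$ is constant and
$w\leq Q=F+\tau^2/\lambda$. Either way $w$ becomes negative. We conclude:

\medskip\noindent\textbf{Criterion 2.} \emph{For the potential~\eqref{V4}
without its last term, with $\lambda>0$ and arbitrary $\Lambda$, $a$, $b$,}
\begin{equation}
\label{crit2}
\begin{split}
V_4>0\quad&\Longleftrightarrow\quad w(K)>0\ \text{for all}\ K\in I,\\
V_4\geq0\quad&\Longleftrightarrow\quad w(K)\geq0\ \text{for all}\ K\in I,\
\text{and \eqref{exc} does not hold}.
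\end{split}
\end{equation}

\subsection{A finite set of angles}
\label{angles}

We restore the last term of~\eqref{V4}. A rephasing of $\varphi_3$ changes only
this term, and its lowest value is $-4|\alpha^Tz||\beta^Tz|$. This is also the
minimum over an angle $\theta$ of
\begin{equation}
\label{c}
4\re\bigl[e^{i\theta}(\alpha^Tz)^*(\beta^Tz)\bigr]=2\,c(\theta)^T(Y+sK),\qquad
c_\mu(\theta)=\tfrac12\re\bigl(e^{i\theta}\beta^T\sigma^\mu\alpha^*\bigr).
\end{equation}
Let $V_\theta$ be the potential of Sect.~\ref{seven} with the couplings
\begin{equation}
\label{family}
a(\theta)=a+c(\theta),\qquad b(\theta)=b+c(\theta).
\end{equation}
Then $V_4>0$ if and only if $V_\theta>0$ for all $\theta$, and likewise for
$V_4\geq0$. It remains to show that finitely many angles suffice. We do so for
any family in which $\Lambda$ is fixed and $\lambda$, $a$, $b$ are
trigonometric polynomials in $\theta$. The case $\lambda\equiv0$ reduces to
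$\lambda=1$ as before, so let $\lambda\not\equiv0$.

For each of the two signs of $b(\theta)$, form the quantities~\eqref{mats},
with $d=gb$ unless $b\equiv0$. The entries of
\begin{equation}
\label{Ms}
M=\lambda\Lambda_+,\qquad \lambda\Lambda_-,\qquad
\lambda^2(\gamma\Lambda_--hh^T)
\end{equation}
are trigonometric polynomials. For each of these matrices put $A=gM$, and form
\begin{equation}
\label{HG}
\bigl(\tr A^{i+j}\bigr)_{i,j=0}^3\qquad\text{and}\qquad
\bigl(\tr[(A^i)^TA^j]\bigr)_{i,j=0}^3 .
\end{equation}
The rank of the first is the number of distinct eigenvalues of $A$, by its
Vandermonde factorization. The second is the Gram matrix of the powers of $A$,
so its rank is the degree of the minimal polynomial. In both, the leading
principal minor whose order equals the rank is nonzero. Let $\Sigma$ be the
finite set of angles at which one of the following vanishes:
\begin{enumerate}[(a)]
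\item for each matrix~\eqref{HG}, the leading principal minor of highest order
that is not identically zero;
\item $\lambda$, $b_0$, $b^Tb$ or $\lambda\gamma$;
\item only if $\gamma\equiv0$: $\mk bb$, $a^Td$, $\lambda h_0$ or
$\lambda^2\mk hh$.
\end{enumerate}
In (b) and (c), functions that vanish identically are ignored. Outside
$\Sigma$, each $A$ has a constant number of distinct eigenvalues and a minimal
polynomial of constant degree.

We first show that the sign pattern of $J_M$ is only deformed when $\theta$
varies outside $\Sigma$. Precisely, for $\theta$ near $\theta_0\notin\Sigma$
there are bijections $\psi_\theta$ of the sphere, with $\psi_\theta(\bk)$
continuous in $\theta$ and $\psi_{\theta_0}(\bk)=\bk$, such that
\begin{equation}
\label{iso}
\operatorname{sgn}J_{M(\theta)}\bigl(\psi_\theta(\bk)\bigr)
=\operatorname{sgn}J_{M(\theta_0)}(\bk).
\end{equation}
If zero is not a stationary value of $J=J_M$ at $\theta_0$, take the flow of
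$-\chi(J)\,\partial_\theta J\,\nabla J/|\nabla J|^2$ on the sphere, where
$\chi$ is a smooth cutoff with small support, equal to one near zero. This flow
keeps $J$ constant wherever $J$ is near zero, and so it preserves the sign.

Otherwise there is a solution of~\eqref{stat} with $J_M=0$, which means that
$(M+ug)n=0$ at $\theta_0$. Eigenvalues cannot split near $\theta_0$. The
eigenvalue $-u$ of $A$ therefore continues to a real eigenvalue $-u(\theta)$,
with constant multiplicity $m$ and a continuous spectral projector $\Pi$. Both
$\Pi$ and the nilpotent matrix $N=(A+u)\Pi$ are self-adjoint for the Minkowski
product. Let $\nu\geq1$ be the least integer with $N^\nu=0$. For each
eigenvalue, this index is at least as large near $\theta_0$ as at $\theta_0$.
The sum of the indices is the degree of the minimal polynomial, which is
constant, so $\nu$ is constant. The vectors of $\ker N\cap\operatorname{im}N$
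are null and mutually orthogonal, so they span at most a line. Hence at most
one Jordan block of $N$ is nontrivial, and $M+ug$ has the constant rank
$3-m+\nu$.

Next, $n$ continues to a null eigenvector $n(\theta)$. If $\nu=1$, take
$\Pi(n+tv)$ with $v=(1,0,0,0)$. At $\theta_0$ its Minkowski square has a simple
zero at $t=0$, and this zero continues to nearby $\theta$. If $\nu\geq2$, take
$N^{\nu-1}v$, with a fixed $v$ for which it is nonzero at $\theta_0$. It is a
null eigenvector. At $\theta_0$ it is orthogonal to $n$, hence proportional to
$n$.

Complete $n(\theta)$ continuously to a basis $n,\bar n,v_1,v_2$ whose only
nonzero products are $\mk n{\bar n}=1$ and $\mk{v_i}{v_i}=-1$. The null
directions other than $n$ are parametrized by $\zeta\in\mathbb R^2$ as
\begin{equation}
x(\zeta)=\bar n+\zeta_1v_1+\zeta_2v_2+\tfrac12|\zeta|^2n .
\end{equation}
Since $(M+ug)n=0$, the function $q(\zeta)=x^TMx=x^T(M+ug)x$ is a polynomial of
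degree at most two. Its $3\times3$ coefficient matrix has the same rank as
$M+ug$. Let $D$ be the $2\times2$ matrix of its quadratic part. In our basis
$\det(M+ug+tg)=-t^2\det(D-t)$, so $D$ has the constant rank $4-m$. Completing
squares then gives affine coordinates, continuous in $\theta$, in which $q$ is
a positive multiple of
\begin{equation}
\sum_{i\leq4-m}\pm\zeta_i^2+e,\qquad e=0,\ \pm1\ \text{ or }\ \zeta_2 .
\end{equation}
The three alternatives occur when the two ranks differ by 0, 1 and 2,
respectively. So the alternative does not depend on $\theta$, and by continuity
neither do the signs. Let $\psi_\theta$ identify the directions with equal
coordinates, and send the direction of $n(\theta_0)$ to that of $n(\theta)$.
This proves~\eqref{iso}.

Now take an arc, that is, a component of the complement of $\Sigma$. We show
that the existence of a bad vector does not depend on $\theta$ there. We may
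assume that $\lambda>0$ on the arc and that $Q$ takes no bad value, since
otherwise the test fails on the whole arc. One sign of $b$ gives $b_0\geq0$ on
the whole arc, and $d$ is continuous and nonzero.

By~\eqref{iso}, the first condition in~\eqref{nullbad} is preserved along each
path $\psi_\theta(\bk)$. So is the second, because $(a\pm b)^Tn$ cannot vanish
while the first holds. Bad null vectors thus exist at all angles of the arc or
at none. Assume the latter.

If $\gamma>0$, we saw that a bad vector exists exactly when some pair
$(\bk,\rho(\bk))$ with $J_{\Lambda_c}(\bk)$ bad is admissible. The proof
of~\eqref{adm} is unchanged when the couplings vary continuously together with
the pair. This property is therefore preserved along the paths
$\psi_\theta(\bk)$ of the third matrix in~\eqref{Ms}.

If $\gamma<0$ or $\gamma\equiv0$, a bad vector exists exactly when $d\in L$ and
$a^Td\leq0$, with the further condition $h\notin L$ when $\gamma\equiv0$ and we
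test non-negativity. For $\gamma\equiv0$, these conditions are constant on the
arc by the definition of $\Sigma$. For $\gamma<0$, they define a closed set of
angles. This set is also open, because the bad vector $d$ is not null, and
$a^Td=0$ would give $Q(d)=\gamma<0$.

The outcome of each test is thus constant on each arc. Finally, $V_\theta>0$ is
an open condition on $\theta$, and $V_\theta\geq0$ is a closed one. We obtain
our main result.

\medskip\noindent\textbf{Criterion 3.} \emph{For the potential~\eqref{V4}, with
$\lambda>0$ and arbitrary values of the other couplings,}
\begin{equation}
\label{crit3}
\begin{split}
V_4>0\quad&\Longleftrightarrow\quad V_\theta>0\ \text{for all}\
\theta\in\Sigma\cup\{0\},\\
V_4\geq0\quad&\Longleftrightarrow\quad V_\theta\geq0\ \text{at one angle of each arc}.
\end{split}
\end{equation}
\emph{Each condition on the right is decided by~\eqref{crit2}. For any other
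family of the kind considered here, the same angles decide whether
$V_\theta>0$, or $V_\theta\geq0$, for all $\theta$.}
\medskip

We can bound the size of $\Sigma$ for the family~\eqref{family}. Here $a-b$
does not depend on $\theta$, so $\Lambda_-$ contributes no angle. Also $\mk bb$
has degree at most one in $\cos\theta$ and $\sin\theta$, because
$\mk cc=-\frac14|\alpha_1\beta_2-\alpha_2\beta_1|^2$ is constant. Consider the
quadratic form $Q(K)+u\mk nn-2s\tau+\lambda s^2$, with $n=K-\rho d$ now
unconstrained. Computing its determinant in the variables $(n,\rho,s)$ and in
the variables $(K,\rho,s)$ gives
\begin{equation}
\label{det}
\lambda\gamma\det(\Lambda_c+ug)=\det\begin{pmatrix}
\Lambda+ug&-ub&a-b\\ -ub^T&u\mk bb&\mk bb\\ (a-b)^T&\mk bb&\lambda
\end{pmatrix}.
\end{equation}
This polynomial is even in $b$. Indeed, for $\mk bb\neq0$ the substitution
$\rho\to2b^TK/\mk bb-\rho$ preserves $\mk nn$ and reverses $b^Tn$. Only the
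fifth row and the fifth column depend on $\theta$. So~\eqref{det}, like
$\det(\Lambda_++ug)$, is a quartic in $u$ whose coefficients have trigonometric
degree at most two. Each of the two discriminants then has degree at most 12,
while $\gamma$ has degree at most two and $b_0$ at most one. If neither
$\gamma$ nor one of the discriminants vanishes identically, $\Sigma$ consists
of the zeros of these four functions, and it has at most $24+24+4+2=54$
elements.

\section{Examples: Stability for THDM and its extensions}
\label{examples}

Let us apply the criteria to some potentials. We write $e_0=(1,0,0,0)$.

\begin{enumerate}[(i)]
\item Take the THDM potential $V=\xi_0K_0+\bxi^T\mathbf K+(K_0-K_1)^2$. Here
$f(u)=u+1-1/(1-u)$, so $u_*=0$ and $f=f'=0$. In the original axes,
$\bp=(1,0,0)$ and $\bxi_\perp=(0,\xi_2,\xi_3)$. By~\eqref{crit1}, $V$ is stable
if and only if
\begin{equation}
\xi_0+\xi_1>0\qquad\text{or}\qquad\xi_0+\xi_1=\xi_2=\xi_3=0 .
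\end{equation}
The other potentials with $\xi_0+\xi_1=0$ are counterexamples of the kind found
in Ref.~\cite{TS}.

\item As a check on~\eqref{crit2}, take $\kappa>0$,
$r_i=\varphi_i^\dagger\varphi_i$ and
\begin{equation}
V_4=\sum_{i=1}^3r_i^2-4\kappa\sum_{i<j}
\bigl(r_ir_j-|\varphi_i^\dagger\varphi_j|^2\bigr).
\end{equation}
Then $\Lambda=\diag(\frac12-\kappa,\kappa,\kappa,\frac12+\kappa)$, $\lambda=1$
and $b=-a=\kappa e_0$. The first test vector gives
$w=\Gamma\equiv\frac12-\kappa-\kappa^2$, and the null ones give
$w=\frac12-4\kappa^2$. For $\Gamma>0$ the last two vectors are
$(\kappa^2/\Gamma,\pm1,0,0)$. They lie in $L$ when $\kappa\geq(\sqrt5-1)/4$,
and they give $w=\kappa(1-3\kappa)/(2\Gamma)$. So $V_4>0$ if and only if
$\kappa<1/3$, in agreement with Eq.~(24) of Ref.~\cite{FI}.

\item Take $\kappa\geq0$ and
\begin{equation}
V_4=(K_0-s)^2+(K_0+3K_1+2K_2)^2+5(K_1^2+K_3^2)+\kappa|\mathbf K|^2+4Y_0 .
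\end{equation}
Now $\bet=(3,2,0)$ is not an eigenvector of $E$, so the two-doublet part has no
$\mathbb Z_2$ symmetry in any basis. We have $\lambda=1$, $a=-e_0$,
$b=d=2e_0$, $\gamma=4$ and $h=(-2,6,4,0)$. The blocks of $\Lambda_c$ are $-8$,
$(6,4,0)$ and $\diag(5,0,5)+\kappa$. Its lowest multiplier is $u_1=\kappa-5$,
which gives
\begin{equation}
K=\tfrac15(27,-3,-4,0),\qquad w(K)=\kappa-\tfrac{99}{5}.
\end{equation}
This value is the global minimum of $F$. Here $w=F$ whenever $n+\rho d\in L$,
and $w(e_0)=1$, so the other test vectors add no condition. Hence $V_4>0$ if
and only if $\kappa>99/5$. On null vectors we have $w(n)\geq\kappa-8$. For
$8<\kappa<99/5$ the potential is thus unstable, although it is positive in all
neutral directions and for $\varphi_3=0$.

\item The $\mathbb Z_4$-symmetric 3HDM has
\begin{equation}
V_4=V_0+2\re\bigl[\kappa_1(\varphi_1^\dagger\varphi_2)^2\bigr]
+4\re(\kappa_2z_1z_2),
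\end{equation}
where $V_0$ is invariant under all rephasings. The case $\kappa_1=0$ is the
$U(1)$ model with charges $(1,-1,0)$. The minimum of $V_4$ over rephasings is
$\tilde V=V_0-2|\kappa_1||\varphi_1^\dagger\varphi_2|^2-4|\kappa_2||z_1z_2|$.
At fixed $r_i$ and $|z_i|$ this is affine in
$|\varphi_1^\dagger\varphi_2|^2$. Splitting $\varphi_1$ and $\varphi_2$ into
components along and orthogonal to $\varphi_3$ shows that the extreme values of
that quantity are reached for real doublets with $z_1z_2\geq0$. There
$\tilde V$ equals
\begin{equation}
V_4'=V_0-2|\kappa_1|\re\bigl[(\varphi_1^\dagger\varphi_2)^2\bigr]
-4|\kappa_2|\re(z_1^*z_2),
\end{equation}
while $V_4'\geq\tilde V$ everywhere. So $V_4$ and $V_4'$ have the same minimum
at fixed $r_i$. No set of angles is needed, and both models are decided by the
seven test vectors of $V_4'$.

\item Add to the general THDM a neutral complex singlet
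$S=\sqrt s\,e^{i\theta/2}$, with no symmetry imposed. The most general quartic
potential is $Q(K)+2s\,a(\theta)^TK+\lambda(\theta)s^2$, where $a$ and
$\lambda$ are trigonometric polynomials of degrees one and two. This
is~\eqref{W} with $b\equiv0$, so Criterion~3 applies. Special cases of this
model were solved in Ref.~\cite{Kannike}.

\item Add instead a complex triplet $\Delta$ with twice the hypercharge of the
doublets. Let $s=\Delta^\dagger\Delta$ and
$\mathbf t=\Delta^\dagger\mathbf T\Delta$, with $\mathbf T$ the isospin
generators. The vector $\mathbf t$ fills the ball $|\mathbf t|\leq s$. The most
general quartic potential is
\begin{equation}
Q(K)+2s\,a^TK+\lambda s^2+\lambda'|\mathbf t|^2
+2\tr\bigl[(\mathbf t\cdot\boldsymbol\sigma)X\bigr].
\end{equation}
The minimum of the last term over the direction of $\mathbf t$ is
$-2|\mathbf t|\sqrt{P(K)}$. With $|\mathbf t|=s|\cos\theta|$ we
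recover~\eqref{W}, with $b(\theta)=b\cos\theta$ and
$\lambda(\theta)=\lambda+\lambda'\cos^2\theta$. Criterion~3 applies again.
\end{enumerate}

\section{Conclusions}

For the general THDM, the result~\eqref{crit1} replaces the ten multipliers of
Ref.~\cite{GB} by one. It is necessary and sufficient for the full potential,
and it answers the question left open in Ref.~\cite{TS}. With a third doublet
we use the two lowest multipliers of three auxiliary two-doublet potentials.
They give the seven test vectors of~\eqref{crit2}, and~\eqref{crit3} extends
the test to all 25 couplings of the $\mathbb Z_2$-symmetric model. The
couplings need not be generic, and the potential is never perturbed.

Any Higgs-family transformation of order two equals $\diag(1,1,-1)$ in a
suitable basis, up to an overall phase. Every compact group of positive
dimension contains an element of order two. The nontrivial finite groups
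realizable in the 3HDM are $\mathbb Z_2$, $\mathbb Z_3$, $\mathbb Z_4$,
$\mathbb Z_2\times\mathbb Z_2$, $S_3$, $D_4$, $A_4$, $S_4$,
$\Delta(54)/\mathbb Z_3$ and $\Sigma(36)$~\cite{IV}, and all of them except
$\mathbb Z_3$ have even order. The result~\eqref{crit3} therefore covers every
nontrivial Higgs-family symmetry group other than $\mathbb Z_3$. It also covers
the model with a $CP$ symmetry of order four~\cite{IS}, whose square is a
family transformation of order two.

Our method does not decide the $\mathbb Z_3$ model or the 3HDM without a family
symmetry. Beyond two doublets, we have also not analyzed the terms of lower
degree when $V_4$ is non-negative and has flat directions.

\end{document}
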